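# Bayesian Minimax Rates for Thompson Sampling in Linear Bandits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to logarithmic factors, the smallest worst-case regret that Thompson sampling can attain in a $d$-dimensional linear bandit over $T$ rounds when its prior is chosen freely. Following Lee and Lee, we treat the prior as a decision rule and minimize the worst-case risk of a posterior draw over all priors. When the action sets may depend on the past, exact posterior sampling has regret of order $T$ for every prior, unless $T$ is exponential in $d$. If the posterior may also be tempered, and both prior and temperature may change with time, the optimal rate is $\min(T,d^{3/2}\sqrt T)$. Hence no prior and no inflation schedule attains the frequentist minimax rate $d\sqrt T$. For a fixed action set, an explicit prior adapted to that set does attain it.

**Key words:** Bayesian minimax rate; Linear bandit; Prior selection; Tempered posterior; Thompson sampling.

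## 1 Introduction

Thompson sampling [13] is among the most widely used methods for sequential decisions. In each round it draws a parameter from the posterior and takes the action that is best for that draw. A basic model for its study is the linear bandit, in which the learner selects $a_t$ from a set $A_t\subset\mathbb R^d$ and observes
$$X_t=\langle\theta_0,a_t\rangle+\varepsilon_t,\qquad \varepsilon_t\overset{iid}{\sim}N(0,1),\qquad t=1,\dots,T .$$
We are interested in how the regret depends on both $d$ and $T$.

The frequentist minimax regret is $d\sqrt T$ up to logarithms. It is attained by an optimistic algorithm [1], and the lower bound can be found in [9, Chapter 24]. Thompson sampling has the same rate on average over its prior [12]. Its worst-case guarantee is weaker. Agrawal and Goyal [4] and Abeille and Lazaric [3] inflate the variance of a Gaussian posterior by a factor of about $d$ and obtain the rate $d^{3/2}\sqrt T$. Whether the inflation, and with it the extra $\sqrt d$, can be avoided was raised in [3].

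Hamidi and Bayati [6] showed that the sampler with a Gaussian prior can have linear regret for an exponentially long time if it is not inflated. Zhang [14] gave a lower bound for a particular prior, and recovered the rate $d\sqrt T$ by adding to the likelihood a term that depends on past action sets. For smooth and strongly convex action sets no inflation is needed [2].

These negative results concern particular priors. They leave open whether a heavy-tailed, discrete, hierarchical or horizon-dependent prior would close the gap. Lower bounds valid for all priors are known in estimation [7, 11], but to our knowledge none is known for this problem.

We answer the question with the framework of Lee and Lee [10]. In a study of covariance matrices, they regarded a prior as a decision rule, measured it by the frequentist expectation of the posterior expected loss (the P-risk), and defined the Bayesian minimax rate by optimizing over priors. The regret of Thompson sampling is a sum of P-risks, so the question asks for a Bayesian minimax rate. In their problems this rate equals the frequentist one unless the class of priors is restricted. Here the two differ over the class of all priors.

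For exact posteriors we show that the Bayesian minimax regret is of order $T$ as long as $T\le e^{cd}$. For tempered posteriors we show that it is $\min(T,d^{3/2}\sqrt T)$ up to logarithms, so the Gaussian sampler of [4] is already optimal among all such rules. For a fixed action set known to the prior, the rate is $d\sqrt T$ up to a logarithm.

Section 2 introduces the model and the minimax problem. Section 3 states the three rates, and Section 4 discusses their scope. All proofs are in the appendices.

## 2 Preliminaries

### 2.1 The Model and the Tempered Posterior

Let $V_t=\sum_{i<t}a_ia_i^\top$ be the *design* and $b_t=\sum_{i<t}X_ia_i$ the *statistic* before round $t$. Given a probability measure $\pi_t$ on $\mathbb R^d$ and an *inflation* $s_t>0$, define
$$Q_t(d\theta)\propto\exp\Big\{\frac{\langle\theta,b_t\rangle-\theta^\top V_t\theta/2}{s_t}\Big\}\,\pi_t(d\theta).\tag{1}$$
The normalizing constant is finite because $b_t$ lies in the range of $V_t$. For $s_t=1$ this is the exact posterior.

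A *sampling rule* is a nonrandom sequence $S=(\pi_t,s_t)_{t\le T}$, which may depend on $d$ and $T$. In round $t$ it draws $\theta_t\sim Q_t$ and plays $a_t=a(\theta_t,A_t)$. Here $a(\theta,A)$ is a fixed measurable maximizer of $\langle\theta,a\rangle$ over $a\in A$. Tie-breaking must not use the data, since otherwise the prior $\delta_0$ would encode every algorithm.

The Gaussian sampler $N\big((I+V_t)^{-1}b_t,\;s_t(I+V_t)^{-1}\big)$ of [4] is the case $\pi_t=N(0,s_tI)$.

### 2.2 Norms and Notations

We write $\|x\|$ for the Euclidean norm, $\|x\|_B^2=x^\top Bx$, and $e_1$ for the first coordinate vector. The letters $c$ and $C$ denote positive absolute constants whose values may change between occurrences. Subscripted constants keep their values.

### 2.3 A Class of Environments

An *environment* $\mathcal E$ consists of a parameter $\theta_0$ with $\|\theta_0\|\le1$ and a mechanism that chooses each $A_t$, a nonempty compact subset of the unit ball, as a measurable function of past actions and rewards. This is the setting of the upper bounds in [1, 4]. In particular, the algorithm of [1] has regret at most $Cd\sqrt T\log T$ in every environment.

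### 2.4 Decision Theoretic Prior Selection in Bandits

The P-loss in round $t$ and the cumulative P-risk are
$$\mathcal L_t=\int\Big\{\max_{a\in A_t}\langle\theta_0,a\rangle-\langle\theta_0,a(\theta,A_t)\rangle\Big\}\,Q_t(d\theta),\qquad \mathcal R(\mathcal E,S)=\sum_{t\le T}\mathbb E\,\mathcal L_t .$$
Thus $\mathcal R(\mathcal E,S)$ is the expected regret. Let $\mathcal S$ be the class of all sampling rules and $\mathcal S_1$ the subclass with $s_t\equiv1$. As in [10], the *Bayesian minimax rate* of a class is the order of $\inf_S\sup_{\mathcal E}\mathcal R(\mathcal E,S)$, with $S$ ranging over the class.

## 3 Bayesian Minimax Rates under Various Classes of Sampling Rules

### 3.1 Bayesian Minimax Rate under Exact Posteriors

The first theorem shows that no prior protects exact posterior sampling from linear regret.

**Theorem 3.1.** *There are absolute constants $C_1$ and $T_0$ such that, for $T\ge T_0$ and $d\ge C_1\log T$,*
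$$cT\le\inf_{S\in\mathcal S_1}\sup_{\mathcal E}\mathcal R(\mathcal E,S)\le2T .$$
*The lower bound also holds for every rule with $s_t\le c\min(d,\sqrt T)/\log T$ for all $t$.*

**Remark.** Nothing is assumed about the priors. They need not have densities, moments or any mass in the unit ball. This matters because the action depends only on the direction of $\theta_t$, so a prior concentrated near the origin can imitate inflation. Lemma B.2 shows that such a device fails under suitable anisotropic designs.

### 3.2 Bayesian Minimax Rate under Tempered Posteriors

The next theorem is the main result.

**Theorem 3.2.** *For all $d\ge1$ and $T\ge T_0$,*
$$c\,\frac{\min(T,\,d^{3/2}\sqrt T)}{\log^{3/2}T}\le\inf_{S\in\mathcal S}\sup_{\mathcal E}\mathcal R(\mathcal E,S)\le C\min\big(T,\;d^{3/2}\sqrt T\log T\big).$$
*The upper bound is attained by a Gaussian prior with constant inflation.*

The upper bound is due to [3, 4], and the lower bound is new. When $T\ge d^3$ is polynomial in $d$, every sampling rule is worse than the frequentist minimax rate by a factor $\sqrt d$, up to logarithms.

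**Remark.** The proof studies the normalizing constant of (1) as a function of the statistic. If the posterior almost never selects some good action, the environment can offer that action against the action $0$, and the learner loses reward while learning nothing. Small regret therefore forces the normalizing constant to grow when the statistic moves in the direction of the true parameter. For small inflation, this growth contradicts an exchangeability property of Gaussian vectors. For larger inflation, it forces the posterior to be widely spread, and an ellipsoidal action set turns the spread into regret.

### 3.3 Bayesian Minimax Rate under a Fixed Action Set

The obstruction disappears when the prior is built for one action set.

**Theorem 3.3.** *Suppose $A_t=A$ for all $t$, and let $T\ge d$. Exact posterior sampling with the prior*
$$\pi(d\theta)\propto\exp\Big\{\sqrt T\max_{a\in A}\langle\theta,a\rangle-\|\theta\|^2/2\Big\}\,d\theta$$
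*has regret at most $9d\sqrt T\log(1+T/d)$ for every $\|\theta_0\|\le1$.*

**Remark.** Let $A$ be the unit ball and $T\ge d^2$. By [9, Theorem 24.2], every algorithm has regret at least $d\sqrt T/(16\sqrt3)$ for some $\|\theta_0\|\le1$. So Theorem 3.3 is sharp up to the logarithm. Tilting by the optimal value is not a new idea. It goes back to reward-biased estimation [8] and is used with tempered posteriors in [5, 14]. We include the theorem for contrast with Theorem 3.1.

## 4 Discussion

We have used the P-risk to evaluate all priors at once in the linear bandit. Inflation by a factor of about $d$ is necessary for sublinear regret whatever the prior, and it costs a factor $\sqrt d$ whatever the prior. An algorithm with regret $d\sqrt T$ must leave the form (1), for instance by using past action sets as in [14].

The results have three limitations. The lower bounds use environments that react to past rewards, and we do not know the Bayesian minimax rate when all action sets are fixed in advance but hidden from the prior. The bounds in Theorem 3.2 differ by a power of $\log T$. Finally, the constants are not optimized and are too small to be illustrated by simulation.

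## A Basic Properties of the Posterior and the Design

**Lemma A.1.** *Let $M=\sum_{i\le l}G_i\xi_i$, where each $\xi_i$ is standard normal given the past and each matrix $G_i$ is determined by the past. If $\sum_iG_iG_i^\top=V$ is nonrandom, then $M\sim N(0,V)$.*

*Proof.* Successive conditioning gives $\mathbb E\exp\{\langle v,M\rangle-\frac12\sum_i\|G_i^\top v\|^2\}=1$ for every $v$. ∎

**Lemma A.2** ([1]). *Let $B_t=I+V_t$, $M_t=\sum_{i<t}\varepsilon_ia_i$ and $L=\log(1+T/d)$. For $t\le T$,*
$$\mathbb E\,\frac{\exp(\|M_t\|^2_{B_t^{-1}}/2)}{\sqrt{\det B_t}}\le1,\qquad\log\det B_t\le dL,\qquad\sum_{i\le T}\|a_i\|^2_{B_i^{-1}}\le2dL .$$

**Lemma A.3.** *Let $Q_\pm\propto e^{g_\pm}\nu$ be probability measures, and let $D_+,D_-$ be disjoint sets with $Q_\pm(D_\pm)\ge0.9$. If $g_\pm\le g_\mp+1$ on $D_\pm\setminus H$ for both signs, then $Q_\pm(H)\ge0.1$ for at least one sign.*

*Proof.* Let $Z_\pm=\int e^{g_\pm}d\nu$. If the conclusion fails, then $Q_\pm(D_\pm\setminus H)\ge0.8$. Hence $0.8Z_\pm\le eZ_\mp Q_\mp(D_\pm)\le0.3Z_\mp$ for both signs, which is impossible. ∎

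## B Proof of Theorem 3.1

Fix a rule $S$ and put $R=\sup_{\mathcal E}\mathcal R(\mathcal E,S)$. Let $k\le d-2$ be an integer with
$$k\ge C_0\log T,\qquad 64k^2\le T .$$
The absolute constant $C_0$ is large and is chosen last. The constants $C$ below do not depend on it.

All actions and true parameters vanish beyond the first $k+2$ coordinates. We suppress the other coordinates and write $\theta=(w,y)$ with $w\in\mathbb R^2$ and $y\in\mathbb R^k$. Set
$$m=T/100,\qquad N=\lfloor m/32000\rfloor,\qquad r_0=10^{-7},\qquad c_0=r_0/8 .$$

Every environment below follows the same timetable.

- In the first $\lfloor T/2\rfloor$ rounds, singleton action sets *prepare* a design $\mathrm{diag}(M,nI_k)$, where $\mathrm{tr}\,M\le6m$ and $nk\le T/4$. An eigenpair $(\lambda,v)$ is produced by $\lceil\lambda\rceil$ plays of $(\lambda/\lceil\lambda\rceil)^{1/2}v$.
- Then come $N$ *stages*, each made of a *decision round* and a *follow-up round*.
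- Any round not otherwise specified offers $\{0\}$.

From now on $(\pi_j,s_j)$ denotes the prior and inflation in the decision round of stage $j$.

### B.1 Two-dimensional tests

Let $0<r\le1/2$. We define four environments, the tests $U_\pm$ and $L_\pm$. The true value of $w$ is $w_\pm=(r,\pm r)$, and the true value of $y$ has norm at most $1/2$. The prepared design on the $w$-plane is
$$U_\pm:\ M_\pm=\mu\begin{pmatrix}2&\pm1\\\pm1&2\end{pmatrix},\ \mu=\frac m{320};\qquad L_\pm:\ M_\pm=\mu\begin{pmatrix}5&\mp2\\\mp2&1\end{pmatrix},\ \mu=m .$$
Each decision round offers the unit circle of the $w$-plane.

Let $K_\pm=\{w:w_1/2\le\pm w_2\le2w_1\}$, and let $D_\pm$ be the set of $\theta$ whose selected action lies in $K_\pm$. The sets $D_\pm$ are disjoint. On $D_\pm$ we have $w\in K_\pm$, and hence $\min(w_1,|w_2|)\ge\|w\|/\sqrt5$.

At stage $j$ the posterior is $Q\propto e^{f_\pm(w)/s_j}\nu_j$. Here $\nu_j$ is $\pi_j$ times the tempered likelihood of the prepared $y$-data, and
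$$f_\pm(w)=\langle w,M_\pm w_\pm\rangle-\tfrac12w^\top M_\pm w+E_\pm(w),$$
$$E_\pm(w)=\langle w,Ww_\pm+z\rangle-\tfrac12w^\top Ww .$$
The matrix $W$ is the design from earlier decision rounds, so $\mathrm{tr}\,W\le N\le\mu/100$. The vector $z$ is the $w$-part of $\sum_i\varepsilon_ia_i$.

Call a test *clean* at stage $j$ if $Q(D_\pm)\ge0.9$ and $\|z\|\le\mu r/100$. In that case
$$|E_\pm(w)|\le0.03\,\mu\|w\|(r+\|w\|).\tag{2}$$
The eigenvalues of $M_\pm/\mu$ lie in $[0.17,5.83]$, and $\|M_\pm w_\pm\|\le\sqrt{18}\,\mu r$. So a clean test satisfies
$$-\mu(7r^2+4\|w\|^2)\le f_\pm(w)\le\mu(250r^2-\|w\|^2/40).\tag{3}$$

**Lemma B.1.** *(i) Each test satisfies $\sum_{j\le N}\mathbb P(\text{not clean at }j)\le C\{R/r+N/(mr^2)\}$.*

*(ii) If $U_+$ and $U_-$ are clean at $j$ with the same $\nu_j$, then $s_j<37\mu r^2$, and $Q(\|w\|\le21r)\ge0.1$ in one of them.*

*(iii) If $L_+$ and $L_-$ are clean at $j$ with the same $\nu_j$, then $Q(w_1>r/4)\ge0.1$ in one of them.*

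*Proof.* (i) An action outside $K_\pm$ loses at least $\sqrt2\,r(1-3/\sqrt{10})\ge0.07r$. Therefore $\sum_j\mathbb E\{1-Q(D_\pm)\}\le R/(0.07r)$. Also $\mathbb E\|z\|^2\le7\mu$. Apply Markov's inequality to both quantities.

(ii) Apart from the terms $E_\pm$, the difference $f_+-f_-$ equals $2\mu w_2(3r-w_1)$. By (2), on $K_\pm$,
$$f_\pm-f_\mp\le\mu\|w\|(7r-\|w\|/3).$$
The right side is at most $37\mu r^2$, and it is negative when $\|w\|>21r$. Lemma A.3 with $H=\emptyset$ excludes $s_j\ge37\mu r^2$. With $H=\{\|w\|\le21r\}$ it gives the second claim.

(iii) Apart from $E_\pm$, the difference $f_+-f_-$ equals $2\mu w_2(2w_1-r)$. On $K_\pm\cap\{w_1\le r/4\}$ we have $\|w\|\le r$, so
$$f_\pm-f_\mp\le\mu\|w\|r(0.12-1/\sqrt5)\le0 .$$
Apply Lemma A.3 with $H=\{w_1>r/4\}$. ∎

### B.2 The reference experiment

Fix an integer $n\ge1$ with $nk\le T/4$, and numbers $0<\rho\le1/4$ and $0\le\delta\le1$. In the *reference experiment*,
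$$\theta_0=(1/2,\,0,\,y_0),\qquad y_0=\rho\zeta/\sqrt k,\qquad\zeta\sim N(0,I_k).$$
The prepared design is $\mathrm{diag}(m,m,nI_k)$. Decision rounds offer $\{0\}$ and follow-up rounds offer $\{\delta e_1\}$.

At stage $j$ the design is $\mathrm{diag}(m_j,m,nI_k)$, with $m_j=m+(j-1)\delta^2\in[m,2m]$. Write $(b_w,b_y)$ for the statistic and $Q^{\rm ref}_j$ for the posterior. For $x\in\mathbb R^k$ and $\varphi\ge0$ define
$$Z_j(b_w,x;\varphi)=\int\varphi(\theta)\exp\Big\{\frac{\langle w,b_w\rangle-(m_jw_1^2+mw_2^2)/2+\langle y,x\rangle-n\|y\|^2/2}{s_j}\Big\}\pi_j(d\theta).$$
We omit $\varphi$ when $\varphi\equiv1$.

Run the four tests with $r=r_0$, using the same $y_0$ and the same prepared $y$-data as the reference experiment. All five experiments then share $\nu_j$.

**Lemma B.2.** *Suppose that $s_j\le r_0^2m/\log T$, that the four tests are clean at $j$, and that $z=b_w-(m_j/2,0)$ satisfies $\|z\|\le mr_0$. Then*
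$$Q^{\rm ref}_j(w_1<c_0)\le\frac1{2T},\qquad\int e^{\lambda w_1^2}\,dQ_j^{\rm ref}\le2e^{16\lambda}\quad\text{for }0\le\lambda\le\frac m{8s_j}.$$

*Proof.* Write $r=r_0$, $s=s_j$ and $\kappa=mr^2/s\ge\log T\ge1$. By Lemma B.1(ii) we may rescale $\nu_j$ to a measure $\nu$ with $\nu(\|w\|\le21r)=1$. The same lemma and (3), with $\mu=m/320$, give
$$\int e^{-m\|w\|^2/(80s)}\,d\nu\le10e^{257\kappa/320}\le e^{4\kappa}.\tag{4}$$

Now take the test $L_\pm$ provided by Lemma B.1(iii). By (3), $\int e^{f_\pm/s}d\nu\ge e^{-1771\kappa}$, and at least a tenth of this integral comes from $\{w_1>r/4\}$. By (3) and (4), the set $\{\|w\|>500r\}$ contributes at most
$$e^{(250-3125+4)\kappa}\le e^{-1771\kappa}/20 .$$
Since $f_\pm/s\le250\kappa$, the set $F=\{w_1>r/4,\ \|w\|\le500r\}$ satisfies $\nu(F)\ge e^{-2024\kappa}$.

We have $Q_j^{\rm ref}\propto e^{f/s}\nu$, where
$$f(w)=m_jw_1/2-(m_jw_1^2+mw_2^2)/2+\langle w,z\rangle .$$
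Integrating over $F$ gives
$$Z:=\int e^{f/s}d\nu\ge\exp\{m_jr/(8s)-253000\kappa\}.$$
Note that $m_jr/(16s)\ge\kappa/(16r)=625000\kappa$, and that $\langle w,z\rangle\le2mr^2+m\|w\|^2/8$.

On $\{w_1<r/8\}$ we have $f\le m_jr/16+2mr^2-3m\|w\|^2/8$. By (4), this set contributes at most $\exp\{m_jr/(16s)+6\kappa\}\le e^{-2\kappa}Z$. This proves the first claim.

On $\{|w_1|>4\}$ we have $f\le2mr^2-m\|w\|^2/4$. By (4), the integral of $e^{\lambda w_1^2+f/s}$ over this set is at most $e^{6\kappa}\le Z$. The complement contributes at most $e^{16\lambda}Z$, which proves the second claim. ∎

Call a triple $(y_0,b_w,x)$ *regular* at stage $j$ if the following two conditions hold.

**(R1)** For every $h\in\mathbb R^k$ with $\langle y_0,h\rangle\ge\rho\|h\|/24$,
$$Z_j(b_w,x+h)\ge(2T)^{-1}e^{c_0\langle y_0,h\rangle/s_j}Z_j(b_w,x).$$

**(R2)** For every $0\le\lambda\le m/(8s_j)$,
$$Z_j(b_w,x;e^{\lambda w_1^2})\le2e^{16\lambda}Z_j(b_w,x).$$

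**Lemma B.3.** *Let $J$ be a set of stages with $s_j\le r_0^2m/\log T$. In the reference experiment,*
$$\sum_{j\in J}\mathbb P\{(y_0,b_w,b_y)\text{ is not regular at }j\}\le C(R/\rho+N/k).$$

*Proof.* We have $\mathbb P(\|y_0\|>1/2)\le C/k$. Off this event, all true parameters lie in the unit ball. By Lemma B.1(i) and $\mathbb E\|z\|^2\le3m$, the probabilities that the conclusions of Lemma B.2 fail sum over $J$ to at most $C(R+N/k)$. Those conclusions include (R2).

Let $H_j$ be the event that $\|y_0\|\le1/2$ and that some $a$ in the open unit ball satisfies
$$\langle\theta_0,a\rangle>\rho/100,\qquad Q_j^{\rm ref}(\langle\theta,a\rangle\ge0)<1/T .$$
The set of such $a$ is open, because the mass of the closed half-space is upper semicontinuous in $a$. So $a$ can be chosen measurably among rational vectors.

Modify the reference experiment by offering $\{0,a\}$ at stage $j$ whenever $H_j$ occurs, as long as the learner has chosen $0$ in all earlier decision rounds. Playing $0$ changes neither the design nor the statistic. The two experiments can therefore be coupled so that their posteriors agree until a nonzero action is chosen in a decision round.

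Given $y_0$ and the reference data, this never happens with probability at least $1-N/T\ge1/2$. In that case the regret is at least $(\rho/100)\sum_j\mathbf 1_{H_j}$. Hence
$$\sum_j\mathbb P(H_j)\le200R/\rho .$$

Finally, suppose that $\|y_0\|\le1/2$, that $H_j$ fails, and that $Q_j^{\rm ref}(w_1<c_0)\le1/(2T)$. For $h\ne0$ as in (R1), take
$$a=\frac{(-\langle y_0,h\rangle,\;0,\;h)}{2\|h\|}.$$
Then $\|a\|<1$ and $\langle\theta_0,a\rangle=\langle y_0,h\rangle/(4\|h\|)\ge\rho/96$. So, with posterior probability at least $1/(2T)$,
$$\langle y,h\rangle\ge w_1\langle y_0,h\rangle\ge c_0\langle y_0,h\rangle .$$
Since $Z_j(b_w,b_y+h)/Z_j(b_w,b_y)=\int e^{\langle y,h\rangle/s_j}dQ_j^{\rm ref}$, condition (R1) follows. ∎

### B.3 Small inflation

Put
$$s_-=\frac{c_0k}{10\log T}.$$
For large $C_0$ we have $4096\le s_-\le r_0^2m/\log T$.

**Proposition B.4.** *If at least $N/3$ stages have $s_j\le s_-$, then $R\ge cT$.*

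*Proof.* Use the reference experiment with $n=16k$, $\rho=1/4$ and $\delta=0$. Then $y_0=\zeta/\sqrt n$ and $b_y=\sqrt n(\zeta+\xi)$, where $\zeta$, $\xi\sim N(0,I_k)$ and $b_w$ are independent.

Put $b'=\sqrt{2n}\,\zeta$. The pair $(b_y,b')$ is exchangeable and independent of $b_w$. Therefore
$$\mathbb P\{Z_j(b_w,b')\le Z_j(b_w,b_y)\}\ge1/2 .\tag{5}$$

Let $h=b'-b_y$. By Chebyshev's inequality, with probability at least $1-C/k$,
$$\langle y_0,h\rangle=(\sqrt2-1)\|\zeta\|^2-\langle\zeta,\xi\rangle\ge k/3,\qquad\|h\|\le12k .$$
On this event $h$ is admissible in (R1). If $s_j\le s_-$, regularity then gives
$$Z_j(b_w,b')\ge(2T)^{-1}T^{10/3}Z_j(b_w,b_y)>Z_j(b_w,b_y).$$
By (5), each such stage is irregular with probability at least $1/2-C/k$. Lemma B.3 now gives $(N/3)(1/2-C/k)\le C(R+N/k)$. Thus $R\ge cN$ when $C_0$ is large. ∎

*Proof of Theorem 3.1.* Take $k=\min(d-2,\lfloor\sqrt T/8\rfloor)$, which is admissible when $C_1$ and $T_0$ are large. Proposition B.4 applies to every rule with $s_t\le s_-$ for all $t$, and in particular to exact rules. The upper bound holds because each round loses at most $2$. ∎

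## C Proof of Theorem 3.2

### C.1 The lower bound

We keep the notation of Appendix B and assume in addition that $k^3\le T$. Put
$$s_+=s_-\Big(\frac{c_0k}{4096\log T}\Big)^2 .$$
For large $C_0$ we have $s_-\le s_+\le r_0^2m/\log T$.

**Proposition C.1.** *If at least $N/3$ stages have $s_-\le s_j\le s_+$, then $R\ge c\,k^{3/2}\sqrt{T/\log T}$.*

*Proof.* Let $J$ be the set of these stages. Choose
$$n=\lfloor T/(4k)\rfloor,\qquad\rho=\sqrt{s_-k/n}\,/64,\qquad\delta=c_0\rho .$$
Then $nk\ge T/8\ge2N$ and $\rho\le1/4$.

*Step 1: the environment.* Let the true parameter be $(1/2,0,0)$, and prepare the design $\mathrm{diag}(m,m,0)$. At stage $j$, let $Y_j$ be the $y$-block of the current design and put $\Delta_j=nI_k-Y_j$. The decision round offers
$$\{\delta e_1\}\cup\big\{(0,0,\Delta_j^{1/2}u/\sqrt n):\|u\|\le1\big\}.$$
The follow-up round offers $\{0\}$ if $\delta e_1$ was chosen, and $\{\delta e_1\}$ otherwise.

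One stage increases $Y_j$ by at most $\Delta_j/n$. By induction, $0\preceq\Delta_j\preceq nI_k$, so all actions lie in the unit ball. Also $\mathrm{tr}\,\Delta_j\ge nk-N\ge nk/2$. The design at stage $j$ is $\mathrm{diag}(m_j,m,Y_j)$.

Every choice other than $\delta e_1$ loses $\delta/2$. The action $\delta e_1$ can be chosen only if the draw lies in
$$\Omega=\{\theta:\ y^\top\Delta_jy\le n\delta^2w_1^2\}.$$
We show that $\Omega$ usually has posterior mass at most $1/2$.

*Step 2: comparison with the reference experiment.* Fix $j\in J$ and write $s=s_j$ and $\Delta=\Delta_j$. Let $\mathcal F$ be the history before the decision round, and let $(b_w,x)$ be the statistic. Abbreviate $Z(\cdot)=Z_j(b_w,\cdot)$.

Take $\zeta,\xi\sim N(0,I_k)$, independent of each other and of $\mathcal F$, and set
$$y_0=\rho\zeta/\sqrt k,\qquad g=\sqrt s\,\Delta^{1/2}\zeta,\qquad v=ny_0+\Delta^{1/2}\xi .$$
Since $Y_j+\Delta=nI_k$, Lemma A.1 shows that each triple $(\pm y_0,b_w,x\pm v)$ has the law of $(y_0,b_w,b_y)$ at stage $j$ of the reference experiment.

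Let $\widetilde Z$ be the normalizing constant of the actual posterior $Q$. We have $\mathbb E(e^{\langle y,g\rangle/s}\mid\mathcal F)=e^{y^\top\Delta y/(2s)}$, and $g$ is symmetric. Hence
$$\widetilde Z=Z\big(x;e^{y^\top\Delta y/(2s)}\big)=\tfrac12\,\mathbb E\{Z(x+g)+Z(x-g)\mid\mathcal F\}.\tag{6}$$
Put $\lambda=n\delta^2/(2s)$, which is at most $m/(8s)$. By the definition of $\Omega$ and the convexity of the exponential,
$$\widetilde Z\,Q(\Omega)\le Z(x;e^{\lambda w_1^2})\le\tfrac12\big\{Z(x+v;e^{\lambda w_1^2})+Z(x-v;e^{\lambda w_1^2})\big\}.\tag{7}$$

*Step 3: the posterior is spread out.* Let $G_j$ be the event that both triples $(\pm y_0,b_w,x\pm v)$ are regular and that
$$\|\zeta\|\le2\sqrt k,\qquad\|\xi\|\le2\sqrt k,\qquad\zeta^\top\Delta^{1/2}\zeta\ge k\sqrt n/4 .$$
Given $\mathcal F$, the quadratic form has mean $\mathrm{tr}\,\Delta^{1/2}\ge k\sqrt n/2$ and variance at most $2nk$. By Chebyshev's inequality and Lemma B.3,
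$$\sum_{j\in J}\mathbb P(G_j^c)\le C(R/\rho+N/k).\tag{8}$$

Let $\Gamma=\sqrt{snk}$, so that $n\rho\le\Gamma/64$. On $G_j$, using $s\ge4096$,
$$\|y_0\|\le2\rho,\qquad\|g\|\le2\Gamma,\qquad\|v\|\le\Gamma/16,\qquad\langle y_0,g\rangle\ge\rho\Gamma/4 .$$
Thus $h=g-v$ satisfies $\langle y_0,h\rangle\ge\rho\Gamma/8\ge\rho\|h\|/24$.

Set $\gamma=c_0\rho\Gamma/(8s)$. Then
$$\gamma=\frac{c_0k}{512}\sqrt{s_-/s}\ge8\log T,\qquad16\lambda=\frac{8c_0^2n\rho^2}{s}\le c_0\gamma\le\gamma/2 .$$
Apply (R1) to the two triples with increments $\pm h$, and then apply (R2). On $G_j$ this gives
$$Z(x\pm g)\ge\frac{e^{\gamma-16\lambda}}{4T}\,Z(x\pm v;e^{\lambda w_1^2})\ge4\,Z(x\pm v;e^{\lambda w_1^2}).$$
Combining this with (6) and (7) yields $\widetilde Z\ge4\,\mathbb P(G_j\mid\mathcal F)\,\widetilde Z\,Q(\Omega)$. So $Q(\Omega)\le1/2$ whenever $\mathbb P(G_j\mid\mathcal F)\ge1/2$.

*Step 4: the regret.* By Markov's inequality, $\delta e_1$ is chosen at stage $j$ with probability at most $1/2+2\mathbb P(G_j^c)$. By (8),
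$$R\ge\frac\delta2\Big\{\frac N6-C\Big(\frac R\rho+\frac Nk\Big)\Big\}.$$
Since $\delta=c_0\rho$ and $k$ is large, it follows that $R\ge c\rho N$. Finally, $\rho\ge c\,k^{3/2}/\sqrt{T\log T}$. ∎

**Proposition C.2.** *If at least $N/3$ stages have $s_j\ge s_+$, then $R\ge c\,k^{3/2}\sqrt T/\log^{3/2}T$.*

*Proof.* Run the tests $U_\pm$ with no $y$-data and with $r=\{s_+/(37\mu)\}^{1/2}$, which is at most $1/2$. By Lemma B.1(ii), at each of these stages at least one of the two tests is not clean. Lemma B.1(i) then gives
$$N/3\le C(R/r+N/s_+).$$
Since $s_+$ is large when $C_0$ is large, $R\ge crN\ge c\sqrt{s_+T}$. ∎

*Proof of the lower bound in Theorem 3.2.* If $d\ge C_0\log T+2$, take $k=\min(d-2,\lfloor T^{1/3}\rfloor)$. One of Propositions B.4, C.1 and C.2 applies, and each gives $R\ge c\,k^{3/2}\sqrt T/\log^{3/2}T$.

If $d<C_0\log T+2$, then $T\ge d^2$ for large $T_0$. The lower bound quoted after Theorem 3.3 gives $R\ge cd\sqrt T\ge cd^{3/2}\sqrt{T/\log T}$. ∎

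### C.2 The upper bound

We give a short proof of the result of [3, 4] in our setting. In the notation of Lemma A.2, let $\hat\theta_t=B_t^{-1}b_t$ and $\beta=1+\sqrt{dL+2\log T}$. Take $s_t=\beta^2$ and $\pi_t=N(0,\beta^2I)$, so that $Q_t=N(\hat\theta_t,\beta^2B_t^{-1})$.

Since $\hat\theta_t-\theta_0=B_t^{-1}(M_t-\theta_0)$, Lemma A.2 gives $\|\hat\theta_t-\theta_0\|_{B_t}\le\beta$ with probability at least $1-1/T$. We work on this event. Put
$$\sigma(\theta)=\max_{a\in A_t}\langle\theta,a\rangle,\qquad u_t^2=\int\|a(\theta,A_t)\|^2_{B_t^{-1}}\,dQ_t .$$
Considering the optimal action alone shows that
$$Q_t\{\sigma(\theta)\ge\sigma(\theta_0)\}\ge\mathbb P\{N(0,1)\ge1\}\ge0.15 .$$
The Gaussian Poincaré inequality gives $\mathrm{Var}_{Q_t}\sigma\le\beta^2u_t^2$. By Chebyshev's inequality, $\sigma(\theta_0)-\int\sigma\,dQ_t\le3\beta u_t$. By the Cauchy–Schwarz inequality,
$$\int\langle\theta-\theta_0,a(\theta,A_t)\rangle\,dQ_t\le\beta(\sqrt d+1)u_t .$$
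Thus $\mathcal L_t\le\beta(4+\sqrt d)u_t$. Summing with Lemma A.2,
$$\mathcal R\le2+\beta(4+\sqrt d)\sqrt{2TdL}\le Cd^{3/2}\sqrt T\log T .$$
The bound $\mathcal R\le2T$ always holds. ∎

## D Proof of Theorem 3.3

We use the notation of Section C.2 and put $\lambda=\sqrt T$. The posterior is $Q_t\propto e^{\lambda\sigma}P_t$, where $P_t=N(\hat\theta_t,B_t^{-1})$. Let $q_t=\|\hat\theta_t-\theta_0\|_{B_t}^2$, and let $a^*$ be an optimal action. Then
$$\lambda\int\sigma\,dQ_t-\mathrm{KL}(Q_t\|P_t)=\log\int e^{\lambda\sigma}dP_t\ge\lambda\langle\hat\theta_t,a^*\rangle+\frac{\lambda^2}2\|a^*\|^2_{B_t^{-1}}\ge\lambda\sigma(\theta_0)-\frac{q_t}2 .$$
The Donsker–Varadhan inequality gives
$$\mathrm{KL}(Q_t\|P_t)\ge\frac14\int\|\theta-\hat\theta_t\|^2_{B_t}\,dQ_t-\frac d2\log2 .$$
For $a=a(\theta,A)$ we also have
$$\sigma(\theta)-\langle\theta_0,a\rangle\le\frac{\|\theta-\hat\theta_t\|^2_{B_t}}{4\lambda}+\frac{q_t}{2\lambda}+\frac{3\lambda}2\|a\|^2_{B_t^{-1}} .$$
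Combining the three displays,
$$\mathcal L_t\le\frac{q_t+d/2}{\lambda}+\frac{3\lambda}2u_t^2 .$$
Lemma A.2 and Jensen's inequality give $\mathbb Eq_t\le2+2dL$. Therefore $\mathcal R\le\sqrt T(2+d/2+5dL)$. This is at most $9d\sqrt T\,L$, because $L\ge\log2$. ∎
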